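\documentclass[12pt]{amsart}
\usepackage{amssymb, fullpage}
\usepackage[mathscr]{euscript}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{Claim*}{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\Sa}[1]{\mathscr{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\word}[1]{\langle #1 \rangle}

\begin{document}
\title{Infinite groups have unbounded arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walsberg showed that a group with arbitrarily large abelian subgroups is not locally $k$-trace definable in any theory which eliminates quantifiers in a relational language of bounded arity.
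We prove this for every infinite group.
Such a theory also cannot interpret or type-define an infinite group.
We then prove Kikyo's conjecture: if $2 \le m < n$ then no expansion of an infinite group has an $(m,n)$-homogeneous theory.
\end{abstract}

\maketitle

\section*{Introduction}
We show that an infinite group cannot be described by relations of bounded arity.
There are two ways to make this precise.

\medskip
The first uses Walsberg's higher arity version of trace definability~\cite{W}.
A structure $\Sa M$ is {\bf locally $k$-trace definable} in $\Sa N$ if every $\Sa M$-definable relation can be written as
\[
\vartheta(f_1(x_{I_1}), \ldots, f_d(x_{I_d})),
\]
where $\vartheta$ is an $\Sa N$-definable relation, the $f_i$ are arbitrary functions $M^k \to N$, and each $x_{I_i}$ is a $k$-tuple of the variables.
It is locally $k$-trace definable in a theory $T$ if this holds for some $\Sa N \models T$.

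Macpherson proved that no infinite group is interpretable in a finitely homogeneous structure~\cite{Mac}.
Walsberg proved that a group with abelian subgroups of unbounded size is not locally $k$-trace definable in a theory with quantifier elimination in bounded arity~\cite[Thm.~B]{W}.
This leaves out infinite groups whose abelian subgroups have bounded size, such as non-cyclic free Burnside groups of large odd exponent and Tarski monsters of prime exponent.
He suggested that the restriction should be unnecessary, and we confirm this.

\begin{thmA}
Suppose that $T$ eliminates quantifiers in a relational language of bounded arity and let $k \ge 1$.
Then no infinite group is locally $k$-trace definable in $T$.
\end{thmA}

The proof also shows that such a theory cannot type-define an infinite group.
Chernikov and Westhead obtained that conclusion for stable $n$-distal theories~\cite{CW}.

\medskip
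The second way is in terms of types.
A theory is {\bf $(m,n)$-homogeneous} if, in each of its models, the type of an $n$-tuple is determined by the types of its subtuples of length $m$.
Kikyo conjectured that this never happens, for $2 \le m < n$, in an expansion of an infinite group.
Oger showed that the abelian subgroups of a group with an $(m,n)$-homogeneous theory have bounded size.
(We quote both from \cite[\S~4]{W}, where references are given.)
We prove the conjecture.

\begin{thmB}
Let $\Sa G$ be an expansion of an infinite group $G$ and let $m \ge 2$.
Then there is a zero-definable $R \subseteq G^m$ such that $R(x_0x_1, x_2, \ldots, x_m)$ is not a boolean combination of zero-definable relations each involving at most $m$ of the variables $x_0, \ldots, x_m$.
Hence $\Th(\Sa G)$ is not $(m,n)$-homogeneous for any $n > m$.
\end{thmB}

The two theorems are strong in different ways.
Theorem~A allows the relations of low arity to be undefinable, but its proof uses formulas with many free variables.
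Theorem~B produces a formula with only $m + 1$ free variables.

\medskip
Oger and Walsberg apply Ramsey theory inside an abelian subgroup.
We use minimal ideals of ultrafilter semigroups instead.
For Theorem~A we show that a set of low arity which contains a suitable product of subgroups of $G^n$ must be large.
We apply this to a product with far fewer than $n$ parameters, and then count.
This proof is short and occupies Section~\ref{section:A}.

Theorem~B takes more work.
In Section~\ref{section:split} we show that the Ellis groups of the flows arising from a counterexample are locally finite, using Austin's multiple recurrence theorem and the solution of the restricted Burnside problem.
In Section~\ref{section:B} we use this to build a distal flow, and obtain a contradiction from Furstenberg's structure theorem.

\medskip
One question remains open here.
We do not know whether the equations $x_1 \cdots x_n = y$ by themselves have unbounded arity, in the sense of Section~\ref{section:basic}, in every infinite group.
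A positive answer would give a common strengthening of Theorems~\ref{thm:magma} and \ref{thm:hereditary}.

\subsection*{Conventions}
``Definable'' allows parameters and ``zero-definable'' does not.
A {\bf coloring} is a function into a finite set, and we identify a relation with its characteristic function.
Colorings $\chi_1, \ldots, \chi_r$ {\bf determine} $\chi$ if $\chi(x)$ is a function of $(\chi_1(x), \ldots, \chi_r(x))$.
A group has exponent $N$ if it satisfies $x^N = 1$.
A {\bf positive word} is a non-empty product of variables, with repetitions allowed.
We write $\beta X$ for the space of ultrafilters on a set $X$ and $\lim_{x \to p}$ for the limit along $p \in \beta X$.

\section{Basic facts about arity}\label{section:basic}
Fix $k, r \ge 1$.
A coloring of $X_1 \times \cdots \times X_n$ is {\bf $(k,r)$-ary} if it is determined by $r$ relations, each of which depends on at most $k$ coordinates.
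These relations need not be definable in any sense.
A coloring is {\bf $k$-ary} if it is $(k,r)$-ary for some $r$.

\begin{lemma}\label{lem:basic}
Let $C$ be a finite set and $X = X_1 \times \cdots \times X_n$.
\begin{enumerate}[leftmargin=*]
\item If $\chi \colon X \to C$ is $(k,r)$-ary and each $\varphi_i \colon Y_1 \times \cdots \times Y_d \to X_i$ depends on at most one coordinate, then $\chi(\varphi_1, \ldots, \varphi_n)$ is $(k,r)$-ary.
\item A pointwise limit of $(k,r)$-ary colorings $X \to C$ along an ultrafilter is $(k,r)$-ary.
\item If each $X_i$ has at most $q$ elements then there are at most $2^{cq^k}$ colorings $X \to C$ which are $(k,r)$-ary, where $c$ depends only on $k, r, n, |C|$.
\item If $\chi \colon X \to C$ is $(k,r)$-ary then so is the coloring of $\beta X_1 \times \cdots \times \beta X_n$ given by
\[
(p_1, \ldots, p_n) \mapsto \lim_{x_1 \to p_1} \cdots \lim_{x_n \to p_n} \chi(x_1, \ldots, x_n).
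\]
\end{enumerate}
\end{lemma}

\begin{proof}
A $(k,r)$-ary coloring is specified by $r$ sets of at most $k$ coordinates, a relation on each of these sets of coordinates, and a function $\{0,1\}^r \to C$.
Counting these data gives (3), and composing the relations with the $\varphi_i$ gives (1).
For (2), there are only finitely many choices for the sets of coordinates and the function, so these are constant on a set in the ultrafilter, and we take the limits of the relations.
For (4), apply the iterated limit to each relation.
If a relation does not depend on $x_i$ then its limit does not depend on $p_i$.
\end{proof}

We now translate the hypotheses of Theorems~A and B into this language.

\begin{lemma}\label{lem:trace}
Suppose that $\Sa N$ eliminates quantifiers in a relational language of arity at most $\ell \ge 2$ and that $\Sa M$ is locally $k$-trace definable in $\Sa N$.
Then every $\Sa M$-definable relation is $k\ell$-ary.
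\end{lemma}

\begin{proof}
Write the relation as $\vartheta(f_1(x_{I_1}), \ldots, f_d(x_{I_d}))$ with $\vartheta$ quantifier-free.
Each atomic subformula involves at most $\ell$ of the $f_i(x_{I_i})$, and hence at most $k\ell$ variables.
\end{proof}

Let $G$ be a group.
A coloring $\chi$ of $G^n$ is {\bf hereditarily $m$-ary} if $\chi(w_1(x), \ldots, w_n(x))$ is an $m$-ary coloring of $G^d$ for all $d$ and all positive words $w_1, \ldots, w_n$ in $x = (x_1, \ldots, x_d)$.

\begin{lemma}\label{lem:hom}
Let $\Sa G$ expand a group $G$ and let $m \ge 2$.
Call a relation {\bf small} if it is zero-definable and depends on at most $m$ coordinates.
Consider the following condition.
\begin{itemize}
\item[$(\ast)$] For every zero-definable $R \subseteq G^m$, the relation $R(x_0x_1, x_2, \ldots, x_m)$ is a boolean combination of small relations.
\end{itemize}
If $\Th(\Sa G)$ is $(m,n)$-homogeneous for some $n > m$ then $(\ast)$ holds.
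If $(\ast)$ holds then every small relation is hereditarily $m$-ary, and every equation $y = x_1 \cdots x_d$ is a boolean combination of small relations.
\end{lemma}

\begin{proof}
By repeating the last coordinate of a tuple we see that $(m,n)$-homogeneity implies $(m,m+1)$-homogeneity.
By compactness, every zero-definable subset of $G^{m+1}$ is then a boolean combination of small relations.
This gives $(\ast)$.

Now assume $(\ast)$.
We show that $R(w_1, \ldots, w_m)$ is a boolean combination of small relations whenever $R \subseteq G^m$ is zero-definable and the $w_i$ are positive words.
We use induction on the total length of the $w_i$.
There is nothing to prove if each $w_i$ is a variable.
Otherwise, after permuting the coordinates of $R$, we may write $w_1 = ww'$ for positive words $w, w'$.
By $(\ast)$ our relation is a boolean combination of zero-definable relations, each applied to $m$ of the $m + 1$ words $w, w', w_2, \ldots, w_m$.
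Any $m$ of these words have smaller total length, so induction applies.
Both conclusions follow, the second by taking $R$ to be equality of the first two coordinates.
\end{proof}

\subsection{Ultrafilters}
A {\bf compact semigroup} is a semigroup with a compact Hausdorff topology in which every right multiplication $p \mapsto pq$ is continuous.
We call an element {\bf minimal} if it lies in a minimal left ideal.
If $G$ is a group then $\beta G$ is a compact semigroup, with product characterized by
\[
\lim_{x \to pq} \chi(x) = \lim_{x \to p} \lim_{y \to q} \chi(xy) \quad \text{for all colorings $\chi$ of $G$.}
\]
A homomorphism $G \to G'$ extends to a continuous homomorphism $\beta G \to \beta G'$, and the extension of a surjection is a surjection.
A subset of $G$ is {\bf thick} if it contains a right translate $Bg$ of every finite $B \subseteq G$.
Fact~\ref{fact:beta} is standard, see \cite[Ch.~1, Ch.~2, Thm.~4.40]{HS}.

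\begin{fact}\label{fact:beta}
Let $S$ be a compact semigroup and $G$ be a group.
\begin{enumerate}[leftmargin=*]
\item Every left ideal of $S$ contains a minimal left ideal, and every minimal left ideal $L$ contains an idempotent.
If $u \in L$ is idempotent then $pu = p$ for all $p \in L$, and $uSu = uL$ is a group with identity $u$.
\item The minimal elements form a two-sided ideal.
If $p$ is minimal then $Sp$ is a minimal left ideal containing $p$.
\item A continuous surjective homomorphism of compact semigroups takes minimal elements to minimal elements.
\item If $P \subseteq G$ belongs to a minimal element of $\beta G$ then $F^{-1}P$ is thick for some finite $F \subseteq G$.
\end{enumerate}
\end{fact}

\section{Trace definability of groups}\label{section:A}
Theorem~A follows from Lemma~\ref{lem:trace} and the case $S = G$ of Theorem~\ref{thm:magma}.

\begin{theorem}\label{thm:magma}
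Let $\ast$ be a binary operation on a set $S$, and suppose that some infinite $G \subseteq S$ is a group under $\ast$.
Then for every $k \ge 1$ there is a positive existential formula which defines a relation in $(S; \ast)$ that is not $k$-ary.
\end{theorem}

We first prove a lemma.
Given a finite set $A$, a {\bf box} in $G^A$ is a set of the form $\prod_{a \in A} \{g_a, g'_a\}$ with $g_a \ne g'_a$ for all $a$.

\begin{lemma}\label{lem:box}
Let $G$ be an infinite group, $A$ be a finite set, and $H_1, \ldots, H_D$ be subgroups of $G^A$.
Suppose that for each $I \subseteq A$ with $|I| \le k$ some $H_j$ projects onto $G^I$.
Then every $k$-ary subset $P$ of $G^A$ which contains $H_1 H_2 \cdots H_D$ contains a box.
\end{lemma}

\begin{proof}
Let $p_j$ be a minimal element of $\beta H_j$, regarded as an ultrafilter on $G^A$, and let $p = p_1 \cdots p_D$.
Then $P \in p$.
Let $e$ be an idempotent in a minimal left ideal contained in $\beta(G^A)p$.

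Fix $I \subseteq A$ with $|I| \le k$ and let $\pi \colon \beta(G^A) \to \beta(G^I)$ be induced by the projection.
By Fact~\ref{fact:beta}(3) some $\pi(p_j)$ is minimal, so $\pi(p)$ is minimal.
Now $\pi(e)$ is an idempotent in the minimal left ideal $\beta(G^I)\pi(p)$, which contains $\pi(p)$.
Hence $\pi(pe) = \pi(p)\pi(e) = \pi(p)$.

It follows that $p$ and $pe$ contain the same $k$-ary sets, so $P \in pe$.
As $e$ is minimal so is $pe$.
Hence $F^{-1}P$ is thick for some finite $F \subseteq G^A$.
By repeated use of the pigeonhole principle there is a finite $B \subseteq G$ such that every coloring $B^A \to F$ is constant on a box.
Choose $g \in G^A$ with $B^A g \subseteq F^{-1}P$, and color each $x \in B^A$ by some $t \in F$ such that $txg \in P$.
If this coloring takes the constant value $t$ on the box $Q$, then $tQg$ is a box contained in $P$.
\end{proof}

The subgroups we use come from the standard construction of perfect hash families from error-correcting codes, see \cite{Alon}.

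\begin{proof}[Proof of Theorem~\ref{thm:magma}]
Suppose that every relation defined by a positive existential formula is $k$-ary.
We bracket all products from the left.
Let $D = k^3$ and fix $r$ such that the relation
\[
x_1 \ast \cdots \ast x_D = y_1 \ast \cdots \ast y_D
\]
is $(k,r)$-ary.
Let $q > D$ be a prime and let $A$ be the set of polynomials over $\F_q$ of degree at most $k$, so $|A| = q^{k+1}$.
For $j = 1, \ldots, D$ let $H_j$ be the subgroup of $G^A$ consisting of those $(x_a)_{a \in A}$ for which $x_a$ depends only on $a(j)$.

Distinct elements of $A$ agree at no more than $k$ points, and $k\binom{k}{2} < D$.
So if $I \subseteq A$ and $|I| \le k$ then there is $j \in \{1, \ldots, D\}$ such that $a \mapsto a(j)$ is injective on $I$.
This $H_j$ projects onto $G^I$.

Let $P$ be the set of $(x_a) \in S^A$ for which there are elements $z_{j,t} \in S$, indexed by $1 \le j \le D$ and $t \in \F_q$, such that
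\[
x_a = z_{1,a(1)} \ast \cdots \ast z_{D,a(D)} \quad \text{for all } a \in A.
\]
By assumption $P$ is $k$-ary.
So $P \cap G^A$ is a $k$-ary subset of $G^A$ containing $H_1 \cdots H_D$.
By Lemma~\ref{lem:box} it contains a box $\prod_a \{g_a, g'_a\}$.
For each $B \subseteq A$ consider the point of this box whose $a$th coordinate is $g'_a$ if $a \in B$ and $g_a$ otherwise, and let $(z^B_{j,t})$ witness that this point is in $P$.
Let $R_B$ be the set of $(t_1, \ldots, t_D) \in \F_q^D$ such that
\[
z^B_{1,t_1} \ast \cdots \ast z^B_{D,t_D} = z^\emptyset_{1,t_1} \ast \cdots \ast z^\emptyset_{D,t_D}.
\]
Each $R_B$ is $(k,r)$-ary by Lemma~\ref{lem:basic}(1).
We have $(a(1), \ldots, a(D)) \in R_B$ if and only if $a \notin B$, so the $R_B$ are distinct.
Lemma~\ref{lem:basic}(3) gives $2^{q^{k+1}} \le 2^{cq^k}$, where $c$ does not depend on $q$.
This fails for large $q$.
\end{proof}

\begin{corollary}\label{cor:type}
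Suppose that $T$ eliminates quantifiers in a relational language of bounded arity.
Then no infinite group is interpretable in a model of $T$, or type-definable in a sort of a saturated model of $T^{\mathrm{eq}}$.
\end{corollary}

\begin{proof}
In either case the group operation is the restriction of a definable binary operation $\ast$ on an interpretable set $S$.
(In the second case this follows by compactness.)
Choose a tuple representing each element of $S$.
By quantifier elimination there is $k$ such that every relation definable in $(S; \ast)$ is $k$-ary.
This contradicts Theorem~\ref{thm:magma}.
\end{proof}

\section{Split colorings}\label{section:split}
Throughout this section we fix $m, r \ge 1$ and a finite set $C$.
A coloring $f$ of a semigroup is {\bf $r$-split} if $f(x_0 x_1 \cdots x_m)$ is $(m,r)$-ary, and is {\bf split} if it is $r$-split for some $r$.
Splitting is preserved, with the same $r$, under pulling back along a homomorphism.
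By Lemma~\ref{lem:basic}(4), if $f$ is an $r$-split coloring of a group $G$ then $\widehat f(p) = \lim_{x \to p} f(x)$ is an $r$-split coloring of $\beta G$.

\medskip
A {\bf $G$-flow} is a compact Hausdorff space $X$ on which $G$ acts by homeomorphisms.
Its {\bf Ellis semigroup} $E(X)$ is the closure of the image of $G$ in $X^X$.
This is a compact semigroup under composition, and is a continuous homomorphic image of $\beta G$.
Every minimal left ideal of $E(X)$ is a minimal $G$-flow under left multiplication.
Points $x, y \in X$ are {\bf proximal} if $px = py$ for some $p \in E(X)$, and $X$ is {\bf distal} if distinct points are never proximal.

We let $G$ act on $C^G$ by $(gf)(x) = f(xg)$.
Then $\widehat f(p) = (pf)(1)$ for $p \in \beta G$.
Two colorings are proximal if and only if they agree on a thick set.
By Lemma~\ref{lem:basic} the $r$-split colorings $G \to C$ are closed under left translation, right translation, and pointwise limits.
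In particular they form a subflow of $C^G$.

\subsection{Amenable groups}
Fact~\ref{fact:austin} was conjectured by Bergelson, McCutcheon, and Zhang and proven by Austin~\cite[Thm.~B]{Austin}.

\begin{fact}\label{fact:austin}
Let $\Gamma$ be a countable amenable group with a left F\o lner sequence $(F_n)$, and let $T_0, \ldots, T_m$ be commuting measure-preserving actions of $\Gamma$ on a probability space $(\Omega, \mu)$.
If $\mu(A) > 0$ then
\[
\lim_{n \to \infty} \frac{1}{|F_n|} \sum_{d \in F_n} \mu\Big( \bigcap_{i = 0}^m (T_0^d \cdots T_i^d)^{-1} A \Big) > 0.
\]
\end{fact}

The use of corners in the next proof goes back to Chandra, Furst, and Lipton~\cite{CFL}.

\begin{lemma}\label{lem:distal}
If $\Gamma$ is countable and amenable then the flow of $r$-split colorings $\Gamma \to C$ is distal.
\end{lemma}

\begin{proof}
We first show that if $f$ is any split coloring of $\Gamma$ and $Y \subseteq \Gamma$ is thick, then $f(d) = f(1)$ for some $d \in Y$.
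Fix finitely many relations which determine $f(x_0 \cdots x_m)$, each omitting some coordinate.
For $g = (g_1, \ldots, g_m) \in \Gamma^m$ let
\[
x(g) = (g_1,\ g_1^{-1}g_2,\ \ldots,\ g_{m-1}^{-1}g_m,\ g_m^{-1}),
\]
with coordinates indexed by $0, \ldots, m$.
The product of these coordinates is $1$.
Color $g$ by the truth values of our relations at $x(g)$.

A left invariant mean on $\Gamma^m$ gives an invariant probability measure on the Stone space of the boolean algebra generated by the left translates of the color classes.
Some color class has positive measure.
Replacing the terms of a left F\o lner sequence by right translates, we obtain a left F\o lner sequence of subsets of $Y$.
Apply Fact~\ref{fact:austin}, with $T_0$ trivial and $T_i$ given by left multiplication in the $i$th coordinate.
We obtain $d \in Y$ and $g \in \Gamma^m$ such that the points
\[
g^{(i)} = (dg_1, \ldots, dg_i, g_{i+1}, \ldots, g_m), \qquad i = 0, \ldots, m,
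\]
all have the same color.
Let $x^*$ be the result of multiplying the $0$th coordinate of $x(g)$ on the left by $d$.
Then $x^*$ agrees with $x(g^{(i)})$ outside the $i$th coordinate, for each $i$.
So each of our relations has the same truth value at $x^*$ as at $x(g)$.
The product of the coordinates of $x^*$ is $d$, hence $f(d) = f(1)$.

Now suppose that $f, f'$ are $r$-split and agree on a thick set $Y$.
Fix $c \in \Gamma$.
The coloring $x \mapsto (f(cx), f'(cx))$ is split and $c^{-1}Y$ is thick.
By the above this coloring takes the same value at $1$ as at some element of $c^{-1}Y$, so $f(c) = f'(c)$.
Hence $f = f'$.
\end{proof}

\begin{corollary}\label{cor:period}
There is $N \ge 1$, depending only on $m, r, |C|$, such that every $r$-split coloring $\Z \to C$ has period $N$.
\end{corollary}

\begin{proof}
It is enough to show that the flow of such colorings is finite.
Otherwise, for each $n$ it contains distinct colorings which agree on $[-n,n]$.
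Translate so that a disagreement nearest to this interval is at $0$.
Passing to a limit, we obtain two $r$-split colorings which disagree at $0$ and agree on a half-line.
This contradicts Lemma~\ref{lem:distal}.
\end{proof}

\subsection{Ellis groups}
We now drop the assumption of amenability.

\begin{proposition}\label{prop:ellis}
Let $G$ be a group, $X$ be a non-empty flow of $r$-split colorings $G \to C$, and $u$ be a minimal idempotent of $E = E(X)$.
Then the group $uEu$ is locally finite and has exponent $N$, where $N$ is as in Corollary~\ref{cor:period}.
\end{proposition}

We need two facts.
The first is proven for $\beta G$ in \cite[Ch.~IX, \S~1]{Glasner}, see in particular Theorem~1.9 there.
The same proofs apply to any Ellis semigroup, as explained in the preliminaries of \cite{KPR}.

\begin{fact}\label{fact:tau}
Let $E$ be the Ellis semigroup of a $G$-flow and $u \in E$ be a minimal idempotent.
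There is a topology on $uEu$, the {\bf $\tau$-topology}, in which $\gamma$ lies in the closure of $B$ if and only if there are nets $g_i \in G$ and $b_i \in B$ with $g_i \to u$ and $g_i b_i \to \gamma$ in $E$.
Multiplication is separately $\tau$-continuous.
If $F$ is a $\tau$-closed subgroup and $F'$ is the intersection of the $\tau$-closures of the $\tau$-neighborhoods of $u$ in $F$, then $F'$ is a normal subgroup of $F$ and $F/F'$ is a compact Hausdorff topological group in the quotient topology.
\end{fact}

\begin{fact}\label{fact:zelmanov}
For all $d$ and $N$ there is a bound on the order of a finite $d$-generated group of exponent $N$.
Hence a finitely generated group $\Lambda$ of finite exponent has a finite index subgroup $\Lambda_0$ which has no non-trivial homomorphism to a compact Hausdorff group.
\end{fact}

The first claim is Zelmanov's solution of the restricted Burnside problem~\cite{Z1, Z2}, combined with the Hall--Higman reduction and the classification of finite simple groups.
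It implies that $\Lambda$ has a smallest subgroup $\Lambda_0$ of finite index, and $\Lambda_0$ has no non-trivial finite quotient.
By Burnside's theorem a complex linear group of finite exponent is finite.
So all finite-dimensional complex representations of $\Lambda_0$ are trivial, and the second claim follows by the Peter--Weyl theorem.

\medskip
The claim in the following proof is a variant of the weak mixing step in the structure theory of Ellis, Glasner, and Shapiro~\cite{EGS}.
Independence along sets of finite sums plays a related role for $\Z$-flows in \cite{DDMSY}.

\begin{proof}[Proof of Proposition~\ref{prop:ellis}]
Fix $\gamma \in uEu$, $f \in X$, and $g \in G$.
For $j \in \Z$ let $p_j \in \beta G$ be a preimage of $\gamma^j$, where $\gamma^0 = u$.
Then
\[
(\gamma^{j_0 + \cdots + j_m} f)(g) = \widehat f(g p_{j_0} \cdots p_{j_m}).
\]
So $j \mapsto (\gamma^j f)(g)$ is an $r$-split coloring of $\Z$, and has period $N$.
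As $f$ and $g$ are arbitrary we have $\gamma^N = u$.

\medskip
Let $\Lambda$ be a finitely generated subgroup of $uEu$ and let $\Lambda_0$ be as in Fact~\ref{fact:zelmanov}.
It is enough to show that $\Lambda_0$ is trivial.
Let $F$ be the $\tau$-closure of $\Lambda_0$.
This is a subsemigroup by separate continuity, and hence a subgroup as the exponent is finite.
The map $\Lambda_0 \to F/F'$ is trivial and has dense image, so $F' = F$.
Thus every $\tau$-neighborhood of $u$ in $F$ is $\tau$-dense in $F$.
Translating, we see that any two non-empty $\tau$-open subsets of $F$ intersect, and so have a common point in $\Lambda_0$.

Let $L = Eu$, with the topology induced from $E$.
For non-empty open $W \subseteq L$ let
\[
T(W) = \{ \gamma \in uEu : p\gamma \in W \text{ for some } p \in W \}.
\]
We show that $T(W)$ is a $\tau$-neighborhood of $u$.
We have $T(gW) = T(W)$ for all $g \in G$, so by minimality of $L$ we may suppose that $u \in W$.
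Suppose that $g_i \to u$ and $g_i b_i \to u$, where $g_i \in G$ and $b_i \in uEu$.
Then $g_i u \to u$ as well.
So eventually both $g_i u$ and $(g_i u) b_i = g_i b_i$ lie in $W$, and then $b_i \in T(W)$.
Hence $u$ is not in the $\tau$-closure of the complement of $T(W)$.

Call a finite family of open subsets of $L$ {\bf linked} if there is $p \in L$ such that $p\Lambda_0$ meets every member of the family.

\begin{Claim*}
If $(V_i)_i$ is linked then there is $g \in G$ such that $(V_i \cap g^{-1}V_j)_{i,j}$ is linked.
\end{Claim*}

\begin{proof}[Proof of the claim]
Choose $\lambda_i \in \Lambda_0$ so that the open set $W = \{p \in L : p\lambda_i \in V_i \text{ for all } i\}$ is non-empty.
Start with $W_1 = W_2 = W$ and treat the pairs $(i,j)$ one at a time.
At the step for $(i,j)$ choose
\[
\mu_{ij} \in \Lambda_0 \cap T(W_1)\lambda_i \cap T(W_2)\lambda_j.
\]
Then replace $W_1$ and $W_2$ by their non-empty open subsets
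\[
\{p \in W_1 : p\mu_{ij}\lambda_i^{-1} \in W_1\} \quad \text{and} \quad \{p \in W_2 : p\mu_{ij}\lambda_j^{-1} \in W_2\}.
\]
At the end we have $W_1\mu_{ij} \subseteq V_i$ and $W_2\mu_{ij} \subseteq V_j$ for all $i, j$.
By minimality there are $p \in W_1$ and $g \in G$ with $gp \in W_2$.
Then $p\mu_{ij} \in V_i \cap g^{-1}V_j$ for all $i, j$.
\end{proof}

Suppose that $\lambda \in \Lambda_0$ and $\lambda \ne u$.
Choose $f \in X$ and $g_0 \in G$ so that the colors $c_0 = (uf)(g_0)$ and $c_1 = (\lambda f)(g_0)$ are distinct.
Let $V_i = \{p \in L : (pf)(1) = c_i\}$ for $i = 0, 1$.
Then $g_0u \in V_0$ and $g_0u\lambda \in V_1$, so $(V_0, V_1)$ is linked.
Applying the claim repeatedly we obtain $g_1, g_2, \ldots \in G$ with the following property.
For every $n$ and every $\sigma \colon \{0,1\}^n \to \{0,1\}$ there is $p \in L$ such that
\[
(pf)(g_1^{\varepsilon_1} \cdots g_n^{\varepsilon_n}) = c_{\sigma(\varepsilon)} \quad \text{for all } \varepsilon \in \{0,1\}^n.
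\]
Take $n = (m+1)d$, and view $\{0,1\}^n$ as a product of $m + 1$ sets of size $q = 2^d$ by grouping consecutive coordinates.
Each $pf$ is $r$-split, so every $\sigma$ is $(m,r)$-ary.
There are $2^{q^{m+1}}$ choices for $\sigma$.
This contradicts Lemma~\ref{lem:basic}(3) when $d$ is large.
\end{proof}

\section{Kikyo's conjecture}\label{section:B}
Theorem~B follows from Lemma~\ref{lem:hom} and Theorem~\ref{thm:hereditary}.

\begin{theorem}\label{thm:hereditary}
Let $G$ be an infinite group and $m \ge 1$.
Then the equation $y = x_1 \cdots x_{2m+3}$ is not a boolean combination of hereditarily $m$-ary relations each of which depends on at most $m$ coordinates.
\end{theorem}

We first set up some notation.
Given a set $X$ we let $X^*$ be the free monoid on $X$, whose elements we write as $\word{h_1, \ldots, h_n}$.
Given $v, w \in X^*$ we write $v \approx_N w$ if $v$ and $w$ have the same image under every monoid homomorphism from $X^*$ to a finite group of exponent $N$.
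The quotient $\Gamma_N(X) = X^*/{\approx_N}$ is a residually finite group of exponent $N$, and is therefore locally finite by Fact~\ref{fact:zelmanov}.

Let $H$ be the additive group of finitely supported functions $\N \to \Z$.
For finite $J \subseteq \N$ we identify $\Z^J$ with the subgroup of functions supported on $J$.
Given $v = \word{h_1, \ldots, h_n} \in H^*$ and $x \in H$ we let $v + x = \word{h_1 + x, \ldots, h_n + x}$.
A {\bf detector} is a coloring $f$ of $H^*$ satisfying the following.
\begin{enumerate}[label=(D\arabic*), leftmargin=*]
\item $f$ is split, and is constant on $\approx_N$-classes for some $N$.
\item $f(\word{h}) \ne f(\word{0})$ for all non-zero $h \in H$.
\item $f(\word{h_1, \ldots, h_n})$ depends only on the sequence of order types of the tuples $(0, h_1(j), \ldots, h_n(j))$ for $j \in \N$.
\item For all $n$ and finite $J \subseteq \N$ there is $r'$ such that $x \mapsto f(w(v + x)w')$ is $(m,r')$-ary on $\Z^J$ whenever $v, w, w' \in H^*$ and $w, w'$ have length at most $n$.
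\end{enumerate}
The important point in (D4) is that $r'$ does not depend on the length of $v$.
Theorem~\ref{thm:hereditary} is the conjunction of the next two propositions.

\begin{proposition}\label{prop:exists}
If Theorem~\ref{thm:hereditary} fails for $G$ and $m$ then there is a detector.
\end{proposition}

\begin{proposition}\label{prop:none}
There is no detector.
\end{proposition}

\subsection{Constructing a detector}
Suppose that Theorem~\ref{thm:hereditary} fails for $G$ and $m$.
Rename the variables so that the equation reads
\begin{equation}\label{eq:main}
y = b_{m+1} \cdots b_1 \, a \, b'_1 \cdots b'_{m+1},
\end{equation}
and let $b$ be the tuple of all the $b_l$ and $b'_l$.
A relation depending on at most $m$ coordinates omits both $b_l$ and $b'_l$ for some $l$.
Hence \eqref{eq:main} is determined by hereditarily $m$-ary colorings $\chi_1(y,a,b), \ldots, \chi_{m+1}(y,a,b)$, where $\chi_l$ depends on neither $b_l$ nor $b'_l$.
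The idea of the next lemma is to use the two variables omitted by $\chi_l$ to place many candidates for $a$ inside $y$ at once.

\begin{lemma}\label{lem:Phi}
There are $r, N \ge 1$, a coloring $\Phi$ of $G^* \times G$, and a set $C_0$ of colors satisfying the following.
\begin{enumerate}[label=(\alph*), leftmargin=*]
\item $\Phi(\word{h}; a) \in C_0$ if and only if $h = a$.
\item For each $a \in G$ the coloring $v \mapsto \Phi(v; a)$ is $r$-split and constant on $\approx_N$-classes.
\item For all $n, d$ there is $r'$ such that, for all $v \in G^*$ and $0 \le i \le n$, the coloring
\[
(h_1, \ldots, h_n, a) \mapsto \Phi(\word{h_1, \ldots, h_i} \, v \, \word{h_{i+1}, \ldots, h_n}; a)
\]
becomes $(m,r')$-ary when each of $h_1, \ldots, h_n, a$ is replaced by a product of $d$ new variables.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a minimal idempotent $u \in \beta G$.
All limits in this proof are along $u$.
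Fix $l \in \{1, \ldots, m+1\}$.
We write $\lim_{b_{<l}}$ for $\lim_{b_1}\lim_{b'_1} \cdots \lim_{b_{l-1}}\lim_{b'_{l-1}}$, and define $\lim_{b_{>l}}$ in the same way using the indices $l + 1, \ldots, m+1$.
Put
\begin{align*}
s(h) &= b_{l-1} \cdots b_1 \, h \, b'_1 \cdots b'_{l-1}, \\
\psi(y) &= \lim_{b_{>l}} \chi_l(b_{m+1} \cdots b_{l+1} \, y \, b'_{l+1} \cdots b'_{m+1}, a, b).
\end{align*}
Both depend on the $b_i, b'_i$ with $i < l$, and $\psi$ also depends on $a$.
Define
\[
\Phi_l(\word{h_1, \ldots, h_n}; a) = \lim_{b_{<l}} \lim_{c_0} \cdots \lim_{c_n} \psi\big(c_0 \, s(h_1) \, c_1 \cdots c_{n-1} \, s(h_n) \, c_n\big),
\]
and let $\Phi = (\Phi_1, \ldots, \Phi_{m+1})$.

\medskip
(a):
When $n = 1$ we may rename $c_0, c_1$ as $b_l, b'_l$.
For every $l$ this gives
\[
\Phi_l(\word{h}; a) = \lim_{b_1}\lim_{b'_1} \cdots \lim_{b_{m+1}}\lim_{b'_{m+1}} \chi_l(b_{m+1} \cdots b_1 \, h \, b'_1 \cdots b'_{m+1}, a, b).
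\]
The same iterated limit appears for all $l$, so a single choice of $b$ realizes all of these values.
The $\chi_l$ determine \eqref{eq:main}, which holds at the resulting point if and only if $h = a$.

\medskip
(b):
As $\chi_l$ is hereditarily $m$-ary, Lemma~\ref{lem:basic}(1) and (2) show that $\psi$ is $r_l$-split for some $r_l$ which does not depend on $a$ or $b$.
Fix $a$ and the $b_i, b'_i$ with $i < l$, and let
\[
t(\word{h_1, \ldots, h_n}) = u \, s(h_1) \, u \cdots u \, s(h_n) \, u \in \beta G.
\]
As $u$ is idempotent, $t$ is a monoid homomorphism from $G^*$ to the group $u(\beta G)u$.
Hence $v \mapsto \widehat\psi(t(v))$ is $r_l$-split.
Let $X$ be the orbit closure of $\psi$.
Then $\widehat\psi(t(v)) = (t(v)\psi)(1)$ depends only on the image of $t(v)$ in $E(X)$.
The image of $u$ is a minimal idempotent.
So by Proposition~\ref{prop:ellis} the images of the $t(v)$ lie in a locally finite group of exponent $N_l$, where $N_l$ does not depend on $a$ or $b$.
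Hence $\widehat\psi(t(v))$ depends only on the $\approx_{N_l}$-class of $v$.
Both properties pass to $\Phi_l(v; a) = \lim_{b_{<l}} \widehat\psi(t(v))$.
Let $r$ be the sum of the $r_l$ and $N$ be the product of the $N_l$.

\medskip
(c):
In the expression defining $\Phi_l$, treat the factors $s(\cdot)$ coming from the letters of $v$, together with the $c_j$ adjacent to them, as a single variable.
The first argument of $\chi_l$ is then the same positive word as when $v$ is empty.
Substitute products of $d$ new variables for $h_1, \ldots, h_n, a$.
As $\chi_l$ is hereditarily $m$-ary, the result is $(m, r'_l)$-ary for some $r'_l$ which does not depend on $v$.
Now fix the values of all other variables and take limits, using Lemma~\ref{lem:basic}(1) and (2).
Let $r'$ be the sum of the $r'_l$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exists}]
Fix non-principal ultrafilters $p$ on $G$ and $\omega$ on $\N$.
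Consider arrays $z = (z_{j,i}) \in G^{\N \times \Z}$.
If a coloring of arrays depends on only finitely many entries, we can take its iterated limit along $p$ in these entries, with the limits written in increasing lexicographic order of $(j,i)$.
Adding an irrelevant entry does not change the result.
Hence there is an ultrafilter $\zeta$ on $G^{\N \times \Z}$ such that $\lim_{z \to \zeta}$ agrees with this iterated limit on all such colorings.

For $D \ge 1$ and $h \in H$ let $z^h_D = z_{0,h(0)} z_{1,h(1)} \cdots z_{D-1,h(D-1)} \in G$.
For $a, h_1, \ldots, h_n \in H$ define
\[
\Psi(\word{h_1, \ldots, h_n}; a) = \lim_{D \to \omega} \lim_{z \to \zeta} \Phi(\word{z^{h_1}_D, \ldots, z^{h_n}_D}; z^a_D).
\]
We show that $f(v) = \Psi(v; 0)$ is a detector.
Condition (D1) follows from Lemma~\ref{lem:Phi}(b) and Lemma~\ref{lem:basic}(2), as replacing each letter $h$ by $z^h_D$ is a homomorphism $H^* \to G^*$ which preserves $\approx_N$.

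For (D2), fix $h \ne 0$, let $j$ be greatest with $h(j) \ne 0$, and let $D > j$.
Cancel the common factors $z_{j+1,0}, \ldots, z_{D-1,0}$ from the equation $z^h_D = z^0_D$.
The lexicographically greatest remaining entry occurs exactly once.
So for any values of the other entries the equation holds for exactly one value of that entry.
As $p$ is non-principal, the equation fails for $\zeta$-almost all $z$.
By Lemma~\ref{lem:Phi}(a) we have $f(\word{h}) \notin C_0$ and $f(\word{0}) \in C_0$.

By the choice of $\zeta$, the value $\Psi(\word{h_1, \ldots, h_n}; a)$ depends only on the order types of the tuples $(a(j), h_1(j), \ldots, h_n(j))$.
This gives (D3), and also shows that
\[
f(w(v + x)w') = \Psi\big((w - x) \, v \, (w' - x); -x\big).
\]
Fix $D$ and $z$, and let $x$ range over $\Z^J$.
For each $h \in H$ the element $z^{h - x}_D$ is a product of $2|J| + 1$ elements of $G$, each of which depends on at most one coordinate of $x$.
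The letters of $v$ do not depend on $x$.
So (D4) follows from Lemma~\ref{lem:Phi}(c) with $d = 2|J| + 1$, together with Lemma~\ref{lem:basic}(1) and (2).
\end{proof}

\subsection{There is no detector}
A factor map $\pi \colon Y \to Z$ of flows is {\bf isometric} if there is a continuous invariant real-valued function $\delta$ on $\{(y,y') : \pi(y) = \pi(y')\}$ which restricts to a metric on each fiber.
Fact~\ref{fact:furst} is due to Ellis and Furstenberg, see \cite{Furstenberg} and \cite[Ch.~5, Ch.~7]{Auslander}.

\begin{fact}\label{fact:furst}
Let $X$ be a metrizable distal flow of a countable group, and suppose that $X$ has a dense orbit.
\begin{enumerate}[leftmargin=*]
\item $X$ is minimal and $E(X)$ is a group of bijections of $X$.
\item Every factor map $X \to Y$ is open.
\item $X$ is obtained from the one-point flow by a transfinite sequence of isometric extensions, taking inverse limits at limit stages.
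\end{enumerate}
\end{fact}

For the rest of this section we suppose that $f$ is a detector.
By (D1) we may regard $f$ as a split coloring of $\Gamma = \Gamma_N(H)$.
This group is countable and locally finite, hence amenable.
Let $X$ be the orbit closure of $f$ and let $E = E(X)$.
By Lemma~\ref{lem:distal} $X$ is distal.
So $E$ is a group, and $E$ has finite exponent by Proposition~\ref{prop:ellis}.
For $h \in H$ let $[h] \in E$ be the image of $\word{h}$.

Let $B_j$ be the set of non-zero $\{0,1\}$-valued elements of $H$ supported on $[j, \infty)$.
The ultrafilters containing every $B_j$ form a non-empty closed subsemigroup of $\beta H$.
Fix an idempotent $e$ in this subsemigroup, and define elements of $E$ by
\[
[h + e] = \lim_{\alpha \to e} [h + \alpha] \quad \text{and} \quad \theta_h = [h]^{-1}[h + e].
\]
As $e$ is idempotent we have
\begin{equation}\label{eq:idem}
\lim_{\alpha \to e} [h + \alpha + e] = [h + e].
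\end{equation}
For $v = \word{h_1, \ldots, h_n}$ let $\theta_v = \theta_{h_1} \cdots \theta_{h_n}$.
As $E$ has finite exponent, $\Theta = \{\theta_v : v \in H^*\}$ is a subgroup of $E$.
We have $[h]^{-1} = [h]^{N-1}$, so for any $w \in H^*$ we have
\begin{equation}\label{eq:theta}
(\theta_v f)(w) = \lim_{\alpha_1 \to e} \cdots \lim_{\alpha_n \to e} f\big(w \, \word{h_1}^{N-1}\word{h_1 + \alpha_1} \cdots \word{h_n}^{N-1}\word{h_n + \alpha_n}\big).
\end{equation}

\begin{lemma}\label{lem:rho}
There are a finite simple group $K$, a surjective homomorphism $\rho \colon \Theta \to K$, and a finite $W \subseteq H^*$ satisfying the following.
\begin{enumerate}[leftmargin=*]
\item For $\theta \in \Theta$, the element $\rho(\theta)$ is determined by the colors $(\theta\theta_{w'}f)(w)$ for $w, w' \in W$.
\item $\lim_{\alpha \to e} \rho(\theta_{h + \alpha}) = 1$ for all $h \in H$.
\end{enumerate}
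\end{lemma}

\begin{proof}
Both conditions are preserved when we pass to a quotient of the image of $\rho$.
So it is enough to find a non-trivial homomorphism to a finite group which satisfies them.

By (D2) we have $([0 + e]f)(1) = \lim_{\alpha \to e} f(\word{\alpha}) \ne f(\word{0}) = ([0]f)(1)$.
So $\theta_0 f \ne f$.
The group $E$ acts compatibly on all factors of $X$.
Consider the first stage of the sequence in Fact~\ref{fact:furst}(3) at which $\Theta$ does not fix the image of $f$.
This is a successor stage.
So we have factor maps $X \to Y \to Z$, the second one isometric, such that $\Theta$ fixes the image $z \in Z$ of $f$ and does not fix its image $y \in Y$.

Let $F \subseteq Y$ be the fiber over $z$ and let $\delta$ be as in the definition of an isometric map.
By continuity $\delta$ is $E$-invariant, so $\Theta$ acts on the compact metric space $(F, \delta)$ by isometries.
As $X$ is zero-dimensional and $X \to Y$ is open, $F$ is zero-dimensional.
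Given $\varepsilon > 0$, call two points of $F$ equivalent if they are joined by a finite chain in $F$ with steps of length less than $\varepsilon$.
There are finitely many classes, they are clopen in $F$, and $\Theta$ permutes them.
By zero-dimensionality we may choose $\varepsilon$ so that $\Theta$ does not fix the class of $y$.
Let $\Omega$ be the orbit of this class and let $\rho$ be the action of $\Theta$ on $\Omega$.

Each class in $\Omega$ contains a point of the form $\theta_{w'}y$.
Put one such $w'$ into $W$ for each class.
The preimages in $X$ of the classes are finitely many disjoint compact sets of colorings.
So there is a finite subset of $\Gamma$ on which any two colorings from different preimages differ.
Put words representing its elements into $W$.
This gives (1).

Finally, fix $y' \in F$ and $h \in H$.
By invariance of $\delta$ we have
\[
\delta(\theta_{h + \alpha}y', y') = \delta([h + \alpha + e]y', [h + \alpha]y').
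\]
By \eqref{eq:idem} both points on the right tend to $[h + e]y'$ as $\alpha \to e$, so this distance tends to $0$.
Applying this to one point from each class gives (2).
\end{proof}

Define $\kappa \colon H \to K$ by $\kappa(h) = \rho(\theta_h)$.
The values of $\kappa$ generate $K$.
Let $\mathcal{K}$ be the subgroup of $K^H$ generated by the translates $x \mapsto \kappa(h + x)$ of $\kappa$.
Fix $j_0$ so that every letter of every word in $W$ vanishes on $[j_0, \infty)$.

\begin{lemma}\label{lem:kappa}
We have the following.
\begin{enumerate}[leftmargin=*]
\item If $j \ge j_0$ then $\kappa(h)$ depends on $h(j)$ only through its sign in $\{-, 0, +\}$.
\item For each finite $J \subseteq \N$ there is $c$ such that, for all $q$, the elements of $\mathcal{K}$ have at most $2^{cq^m}$ distinct restrictions to $\{1, \ldots, q\}^J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1):
By Lemma~\ref{lem:rho}(1), $\kappa(h)$ is determined by the colors $(\theta_h\theta_{w'}f)(w)$ for $w, w' \in W$.
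Compute these using \eqref{eq:theta}, where we may suppose that all the $\alpha_i$ vanish at $j$.
Then every letter that appears takes either the value $0$ or the value $h(j)$ at $j$.
Now apply (D3).

(2):
As $K$ is finite, every element of $\mathcal{K}$ is a product of translates of $\kappa$, and so has the form $x \mapsto \rho(\theta_{v + x})$ for some $v \in H^*$.
By Lemma~\ref{lem:rho}(1) this coloring is determined by the colorings $x \mapsto (\theta_{v + x}\theta_{w'}f)(w)$ for $w, w' \in W$.
By \eqref{eq:theta} each of these is an iterated limit of colorings of the form $x \mapsto f(w(v'' + x)w'')$, where $w''$ is $N$ times as long as $w'$.
By (D4) and Lemma~\ref{lem:basic}(2) there is a single $r''$ such that every element of $\mathcal{K}$ is $(m,r'')$-ary on $\Z^J$.
Now apply Lemma~\ref{lem:basic}(3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:none}]
We show that
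\begin{equation}\label{eq:rec}
\kappa(h) = \lim_{\alpha \to e} \kappa(h + \alpha) \quad \text{for all } h \in H.
\end{equation}
By Lemma~\ref{lem:rho}(2) it follows that $\kappa$ is constantly $1$.
This is a contradiction, as the values of $\kappa$ generate $K$.

\medskip
First suppose that $K$ is abelian, and write it additively.
Given finite $S \subseteq \N$ let
\[
\Delta_S(h) = \sum_{U \subseteq S} (-1)^{|S \setminus U|} \kappa(h + 1_U),
\]
where $1_U \in H$ is the characteristic function of $U$.
Suppose that $J \subseteq [j_0, \infty)$, that $|J| = m + 1$, and that $h$ vanishes on $J$.
We show that $\Delta_J(h) = 0$.
By Lemma~\ref{lem:kappa}(1), for $x \in \Z^J$ we have $\Delta_J(h + x) = 0$ unless $x \in \{-1, 0\}^J$.
The functions
\[
x \mapsto \Delta_J(h + x - b), \qquad b \in \{2, 4, \ldots, 2q\}^J,
\]
all lie in $\mathcal{K}$.
If $\Delta_J(h) \ne 0$ then their restrictions to $\{1, \ldots, 2q\}^J$ have disjoint non-empty supports, so their sums give at least $2^{q^{m+1}}$ distinct restrictions.
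This contradicts Lemma~\ref{lem:kappa}(2) for large $q$.

If $S \supseteq J$ then $\Delta_S(h)$ is a signed sum of the $\Delta_J(h + 1_U)$ for $U \subseteq S \setminus J$.
So $\Delta_S(h) = 0$ whenever $S \subseteq [j_0, \infty)$, $|S| > m$, and $h$ vanishes on $S$.

We finish this case with the usual argument for polynomial recurrence along an idempotent.
Fix $h \in H$ and choose $j \ge j_0$ so that $h$ vanishes on $[j, \infty)$.
By M\"obius inversion, if $\alpha \in B_j \cup \{0\}$ then $\kappa(h + \alpha)$ is the sum of the $\Delta_S(h)$ over all subsets $S$ of the support of $\alpha$ with $|S| \le m$.
Suppose that $\alpha_0, \ldots, \alpha_m \in B_j$ have disjoint supports.
A set of size at most $m$ misses one of these supports, so
\[
\sum_{I \subseteq \{0, \ldots, m\}} (-1)^{|I|} \, \kappa\Big(h + \sum_{i \in I} \alpha_i\Big) = 0.
\]
Apply $\lim_{\alpha_0 \to e} \cdots \lim_{\alpha_m \to e}$.
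As $e$ is idempotent, the value of $\kappa$ in each term with $I \ne \emptyset$ tends to $\lim_{\alpha \to e}\kappa(h + \alpha)$.
The signs of these terms sum to $-1$, so we obtain \eqref{eq:rec}.

\medskip
Now suppose that $K$ is not abelian.
Call $j \in \N$ {\bf essential} if there are $h, h' \in H$ which differ only at $j$ and satisfy $\kappa(h) \ne \kappa(h')$.
If only finitely many $j$ are essential then \eqref{eq:rec} holds.
So suppose that $J \subseteq [j_0, \infty)$ is a set of $m + 1$ essential coordinates.

We show that no non-zero $t \in \Z^J$ is a period of $\kappa$.
Suppose otherwise, fix $j$ with $t(j) \ne 0$, and let $h, h'$ witness that $j$ is essential.
For large $n$ the elements $h + nt$ and $h' + nt$ have the same sign at $j$ and agree elsewhere.
Lemma~\ref{lem:kappa}(1) gives $\kappa(h) = \kappa(h + nt) = \kappa(h' + nt) = \kappa(h')$, a contradiction.

Let $\mathcal{K}_q$ be the group of restrictions of elements of $\mathcal{K}$ to $\{1, \ldots, q\}^J$.
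The $q^{m+1}$ evaluation maps $\mathcal{K}_q \to K$ are surjective, and are distinct by the previous paragraph.
A subdirect product of finitely many copies of the non-abelian simple group $K$ is isomorphic to $K^s$ for some $s$, and there are exactly $s|\Aut(K)|$ surjective homomorphisms $K^s \to K$.
Hence $|\mathcal{K}_q| \ge 2^s \ge 2^{q^{m+1}/|\Aut(K)|}$.
This contradicts Lemma~\ref{lem:kappa}(2) for large $q$.
\end{proof}

\end{document}
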